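\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\finite}{\mathcal{F}}
\newcommand{\eins}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Characterizing the extremal coefficient functions\\ of sample-continuous max-stable random fields}
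\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complete alternation characterizes the extremal coefficient functions $\theta$ of max-stable random fields, but the field known to realize a given $\theta$ is in general discontinuous. We determine which $\theta$ belong to a field with continuous paths on a locally compact separable metric space. The criterion is the equicontinuity of an explicit family of linear combinations of extremal coefficients. Equivalently, $\theta$ is represented by a measure on closed sets that vanishes on antichains. The proof rests on a minimax theorem: the least mean oscillation of a spectral process compatible with $\theta$ equals the modulus of continuity of this family. This also gives the critical H\"older exponent and, on convex sets, the exact least mean Lipschitz constant. Finally, we characterize the extremal coefficient functions of stationary sample-continuous fields on $\RR^d$. Adding translation invariance to the criterion suffices if the extremal correlation function is integrable, but not in general.
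\end{abstract}

\section{Introduction}

The standard models for spatial extremes, such as Gaussian storm processes, extremal Gaussian fields and Brown--Resnick fields \cite{smith,schlather,ksh}, are usually taken with continuous sample paths. Their dependence structure is commonly summarized by the \emph{extremal coefficient function} $\theta$, which records the distribution of the maximum over each finite set of locations. This raises the question of which set functions $\theta$ are compatible with continuous paths.

Without a requirement on the paths the answer is known. Following the multivariate results of Schlather and Tawn \cite{st} and Molchanov \cite{mol}, Strokorb and Schlather \cite{ss12,ss15} proved that the extremal coefficient functions on an arbitrary set are the normalized completely alternating functions. They realized each of them by a specific field, now called the Tawn--Molchanov process, which is stochastically continuous if and only if $\theta$ is continuous. Molchanov and Strokorb \cite{ms} extended the construction to random sup-measures, where $\theta$ is an upper semicontinuous capacity. The spectral functions in these constructions are multiples of indicator functions. On a connected space they therefore give continuous paths only in the case of complete dependence.

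Other fields with the same $\theta$ may be more regular. An instance is the correspondence between random balls and radial storms in \cite{sbs}. Fiebig, Strokorb and Schlather \cite[Question (C)]{fss} ask for the regularity that can be attained with prescribed bivariate coefficients, and they obtain stochastic continuity. For random closed sets, the interplay of positivity and regularity conditions in realization problems is studied in \cite{lm}. We know of no earlier criterion for the existence of a realization of $\theta$ with continuous paths.

We give a necessary and sufficient criterion (Theorem~\ref{main}). Besides the maximum, every expression $p$ built from maxima and minima has a coefficient $\theta_p$ that is determined by $\theta$. A sample-continuous realization exists precisely when the functions $\theta_p$ are equicontinuous, in the sense made precise below. Moreover, their common modulus of continuity is exactly the least mean oscillation that a spectral process can have (Theorem~\ref{minimax}). We also settle the stationary case, where a further obstruction appears (Theorem~\ref{stat}).

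The proofs view a spectral function as the chain of its level sets. We obtain chains from matchings as in Fulkerson's proof \cite{ful} of Dilworth's theorem \cite{dil}, and the matchings come from the finite form of Strassen's coupling theorem \cite{str}. The main step is to interlace matchings belonging to different spatial scales so that one family of chains serves all of them. This is reminiscent of the proof of Urysohn's lemma.

Section~\ref{found} fixes the notation and introduces the coefficients $\theta_p$. Section~\ref{comb} contains the chain construction and the minimax theorem, both for arbitrary index sets. In Section~\ref{cont} we prove the characterization and draw consequences for H\"older continuity and Bernstein functions. Section~\ref{geom} translates the criterion into a geometric one, and Section~\ref{stationary} deals with stationary fields on $\RR^d$.

\section{Foundations and Definitions}\label{found}

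All max-stable fields $X=\{X_t\}_{t\in T}$ below have standard Fr\'echet marginals, and $\finite(T)$ is the set of finite subsets of $T$. For $\emptyset\neq M\in\finite(T)$, a measure $\mu$ on $[0,\infty)^M$ \emph{generates} $\{X_t\}_{t\in M}$ if
\[
-\log\PP(X_t\le x_t,\ t\in M)=\int\max_{t\in M}\frac{w_t}{x_t}\,\mu(\D w),\qquad x\in(0,\infty)^M.
\]
Every $\mu$ with $\int w_t\,\mu(\D w)=1$ for all $t\in M$ generates a max-stable vector. Exactly one generating measure lives on the unit simplex. This \emph{spectral measure} $H_M$ has mass $\#M$ and is the image of $\|w\|_1\mu(\D w)$ under $w\mapsto w/\|w\|_1$. Hence, for measurable $h\ge0$ that is homogeneous of degree one, the number
\[
\langle X,h\rangle:=\int h\,\D\mu
\]
depends neither on the choice of $\mu$ nor on enlarging $M$. The \emph{extremal coefficient function} of $X$ is given by $\theta(M)=\langle X,\max_{t\in M}w_t\rangle$ and $\theta(\emptyset)=0$. We then call $X$ a \emph{realization} of $\theta$. The \emph{extremal correlation function} is $\chi(s,t)=2-\theta(\{s,t\})$.

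\begin{theorem}[\cite{ss12}; {\cite[Theorem 8]{ss15}}]\label{SS}
A function $\theta:\finite(T)\to\RR$ has a realization if and only if
\begin{enumerate}[(i)]
\item $\theta(\emptyset)=0$,
\item $\theta(\{t\})=1$ for all $t\in T$,
\item $\theta$ is completely alternating, i.e.\ $\sum_{I\subset\{1,\dots,n\}}(-1)^{\#I}\theta(A\cup\bigcup_{i\in I}A_i)\le0$ for all $n\ge1$ and $A,A_1,\dots,A_n\in\finite(T)$.
\end{enumerate}
\end{theorem}

In this case the numbers
\[
\tau^M_L:=\sum_{I\subset L}(-1)^{\#I+1}\theta((M\setminus L)\cup I),\qquad\emptyset\ne L\subset M,
\]
are non-negative. By M\"obius inversion they are the only solution of
\begin{equation}\label{moebius}
\theta(A)=\sum_{L\subset M:\,L\cap A\ne\emptyset}\tau^M_L,\qquad A\subset M.
\end{equation}
The Tawn--Molchanov process is generated by the measures $\sum_L\tau^M_L\delta_{\eins_L}$. If $\mu$ generates any realization of $\theta$ on $M$, then
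\begin{equation}\label{levels}
\tau^M_L=\int\Leb\big\{u>0:\{t\in M:w_t\ge u\}=L\big\}\,\mu(\D w),
\end{equation}
since the right-hand sides solve \eqref{moebius}. This is the exceedance set interpretation of \cite{jns}.

\begin{definition}[lattice coefficients]
A \emph{lattice polynomial} is a function $p(x_1,\dots,x_m)=\max_{J\in\mathcal J}\min_{i\in J}x_i$, where $\mathcal J$ is a non-empty family of non-empty subsets of $\{1,\dots,m\}$. For $t\in T^m$ and a finite set $M\supset\{t_1,\dots,t_m\}$ put
\[
\theta_p(t):=\sum_{\emptyset\ne L\subset M}\tau^M_L\;p(\eins_L(t_1),\dots,\eins_L(t_m)).
\]
\end{definition}

For example, $p=\max_ix_i$ gives $\theta(\{t_1,\dots,t_m\})$, and $p=\max(x_1,\min(x_2,x_3))$ gives $\theta(\{t_1,t_2\})+\theta(\{t_1,t_3\})-\theta(\{t_1,t_2,t_3\})$. Since $p(x)=\int_0^\infty p(\eins_{x_1\ge u},\dots,\eins_{x_m\ge u})\,\D u$, formula \eqref{levels} shows that
\begin{equation}\label{thetap}
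\theta_p(t)=\langle X,p(w_{t_1},\dots,w_{t_m})\rangle\qquad\text{for every realization $X$ of $\theta$.}
\end{equation}
In particular, $\theta_p(t)$ does not depend on $M$.

\begin{definition}[moduli]
By a \emph{relation} on $T$ we always mean a set $R\subset T\times T$ that contains the diagonal. We put
\[
\omega_\theta(R):=\sup\{\theta_p(s)-\theta_p(t)\},
\]
where the supremum runs over all $m$, all lattice polynomials $p$ in $m$ variables, and all $s,t\in T^m$ with $(s_i,t_i)\in R$ for every $i$. For a max-stable field $X$ and a weight $c:T\times T\to[0,\infty]$ we put, with $\infty\cdot0=0$,
\[
\Omega_X(c):=\sup_{\emptyset\ne M\in\finite(T)}\Big\langle X,\ \max_{s,t\in M}c(s,t)(w_s-w_t)_+\Big\rangle,\qquad\Omega_X(R):=\Omega_X(\eins_R).
\]
\end{definition}

Thus $\omega_\theta(R)$ is computed from $\theta$ alone, whereas $\Omega_X(R)$ is the mean oscillation along $R$ of the spectral functions of a particular field.

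We identify the law of a realization with the family $(H_M)_M$. Consistency of such a family means that $\int h\,\D H_A=\int h(w|_A)\,H_M(\D w)$ for $A\subset M$ and continuous homogeneous $h$. So the realizations of $\theta$ form a compact convex set in the product of the weak topologies. The same compactness lets us pass from finite sets to $T$.

\begin{lemma}\label{compact}
Let $h_j\ge0$, $j\in J$, be continuous homogeneous functions of finitely many coordinates each, and let $b_j\ge0$. Suppose that for every finite $J_0\subset J$, every finite $M$ containing the coordinates used by $J_0$, and every $\varepsilon>0$, some realization $Y$ of $\theta$ on $M$ has $\langle Y,h_j\rangle\le b_j+\varepsilon$ for $j\in J_0$. Then some realization $X$ of $\theta$ on $T$ has $\langle X,h_j\rangle\le b_j$ for all $j\in J$.
\end{lemma}

\begin{proof}
The triples $(J_0,M,\varepsilon)$ form a directed set. By Tychonoff's theorem there is a subnet along which, for every finite $A$, the spectral measure of $\{Y_t\}_{t\in A}$ converges weakly. Consistency, the values of $\theta$ and the inequalities pass to the limit. Kolmogorov's theorem gives $X$.
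\end{proof}

\section{Combinatorics of extremal coefficients}\label{comb}

\subsection{A max-linear model built from chains}

Fix an extremal coefficient function $\theta$ and a finite set $M\ne\emptyset$, and write $\tau_L=\tau^M_L$. The Tawn--Molchanov process uses one spectral function for each set $L$. We shall stack nested sets into a single spectral function. The following object specifies which set is to follow which.

\begin{definition}[plan]
A pair $(L,L')$ of subsets of $M$ is \emph{admissible} if $L\subset L'$ or $L'=\emptyset$. A \emph{plan} is a function $\gamma\ge0$ on the admissible pairs with $L\ne\emptyset$ such that
\[
\sum_{L'}\gamma(L,L')=\tau_L\quad(L\ne\emptyset),\qquad\sum_L\gamma(L,L')\le\tau_{L'}\quad(L'\ne\emptyset).
\]
\end{definition}

Let $Q_z\subset M$, $z\in Z$, be finitely many non-empty sets, called \emph{windows}. Until Section~\ref{stationary} the only window will be $M$ itself. For a relation $R$ write $R(L)=\{t\in M:(s,t)\in R\text{ for some }s\in L\}$ and
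\begin{align*}
N_R(L,L')&:=\#\{z:R(L\cap Q_z)\not\subset L'\},\qquad\cost_R(\gamma):=\sum_{L,L'}\gamma(L,L')N_R(L,L'),\\
\osc_{R,z}(w)&:=\max\{w_s-w_t:s\in Q_z,\ t\in M,\ (s,t)\in R\}.
\end{align*}
Note that $N_R(L,\emptyset)$ is the number of windows that meet $L$.

\begin{lemma}\label{chains}
Let $R_1,\dots,R_n$ be relations, $\gamma_1,\dots,\gamma_n$ plans, and $a_1,\dots,a_n,\varepsilon>0$. Then there is a finitely supported measure $\mu$ that generates a realization of $\theta$ on $M$ and satisfies
\[
\int\sum_{z\in Z}\max_{k\le n}a_k\osc_{R_k,z}(w)\,\mu(\D w)\le\sum_{k=1}^na_k\cost_{R_k}(\gamma_k)+\varepsilon.
\]
\end{lemma}

\begin{proof}
\emph{1st step: a jump process of sets.} Put $m=\theta(M)=\sum_L\tau_L$. For $L'\ne\emptyset$ let $\beta_k(L')=\tau_{L'}-\sum_L\gamma_k(L,L')\ge0$. Then
\[
r_k:=\sum_L\gamma_k(L,\emptyset)=\sum_{L'\ne\emptyset}\beta_k(L').
\]
Choose pairwise disjoint progressions $\sigma_k+a_k^{-1}\ZZ$ and a large number $S$. The points of the $k$-th progression in $(0,S)$ are called \emph{$k$-times}.

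We define a right-continuous process $(L_u)_{0\le u<S}$ of non-empty subsets of $M$ that changes only at these times. The initial state has law $\tau/m$. At a $k$-time, if the current state is $L$, draw $L'$ with probability $\gamma_k(L,L')/\tau_L$. If $L'\ne\emptyset$, it becomes the new state. If $L'=\emptyset$, we speak of a \emph{break} and draw the new state from $\beta_k/r_k$. Each transition preserves the law $\tau/m$. Hence every $L_u$ has this law, and the pair $(L,L')$ drawn at a $k$-time has law $\gamma_k/m$.

\emph{2nd step: the spectral functions.} The breaks cut $[0,S)$ into half-open intervals $I$, and $L_u$ is increasing on each of them. Put
\[
w^I_t:=\Leb\{u\in I:t\in L_u\},\qquad\mu:=\frac mS\,\EE\sum_I\delta_{w^I}.
\]
The sets $\{u\in I:t\in L_u\}$ are final segments of $I$. So $\max_{t\in A}w^I_t=\Leb\{u\in I:L_u\cap A\ne\emptyset\}$, and \eqref{moebius} gives
\[
\int\max_{t\in A}w_t\,\mu(\D w)=\frac mS\int_0^S\PP(L_u\cap A\ne\emptyset)\,\D u=\theta(A).
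\]
Thus $\mu$ generates a realization of $\theta$ on $M$.

\emph{3rd step: their oscillation.} Let $e(I,z)=1$ if the last state in $I$ meets $Q_z$, and $e(I,z)=0$ otherwise. Let $f(I,z)$ be the number of $k$-times in the interior of $I$, summed over $k$, at which the drawn pair satisfies $R_k(L\cap Q_z)\not\subset L'$. We claim that
\begin{equation}\label{ef}
\max_{k\le n}a_k\osc_{R_k,z}(w^I)\le e(I,z)+f(I,z).
\end{equation}
Let $(s,t)\in R_k$ with $s\in Q_z$ and $w^I_s>w^I_t$. Then $e(I,z)=1$, and $\{u\in I:s\in L_u,\ t\notin L_u\}$ is an interval of length $w^I_s-w^I_t$. Its interior contains at least $a_k(w^I_s-w^I_t)-1$ of the $k$-times. At each of them $s\in L$ and $t\notin L'$, so each is counted in $f(I,z)$. This proves \eqref{ef}.

Now sum the right-hand side of \eqref{ef} over $z$ and $I$. A $k$-time without a break contributes $N_{R_k}(L,L')$ through $f$. A $k$-time with a break contributes $N_{R_k}(L,\emptyset)$ through the values $e(I,z)$ of the interval that it ends. The last interval adds at most $\#Z$ through $e$. The number of $k$-times is at most $a_kS+1$. Hence the integral in the lemma is at most
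\[
\frac{m\,\#Z}{S}+\sum_{k=1}^n\Big(a_k+\frac1S\Big)\cost_{R_k}(\gamma_k),
\]
and it remains to take $S$ large.
\end{proof}

\subsection{A minimax theorem for the oscillation}

The lattice coefficients are exactly what is needed to find cheap plans.

\begin{lemma}\label{hall}
For every relation $R$ on $T$ and every finite $M\ne\emptyset$ there is a plan $\gamma$ with $\sum_L\gamma(L,\emptyset)\le\omega_\theta(R)$ such that $R(L)\subset L'$ whenever $\gamma(L,L')>0$ and $L'\ne\emptyset$.
\end{lemma}

\begin{proof}
Take two copies of the non-empty subsets of $M$, both with capacities $\tau$, and join $L$ to $L'$ if $R(L)\subset L'$. Such pairs are admissible since $L\subset R(L)$. Take a maximal flow from the first copy to the second, and let $\gamma(L,\emptyset)$ be the unused capacity at $L$. By the max-flow min-cut theorem,
\[
\sum_L\gamma(L,\emptyset)=\max_{\mathcal A}\big(\tau(\mathcal A)-\tau(\mathcal A')\big),
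\]
where $\mathcal A$ runs over all families of non-empty subsets of $M$ and $\mathcal A'=\{L':R(L)\subset L'\text{ for some }L\in\mathcal A\}$.

Enumerate $R\cap(M\times M)$ as $(s_1,t_1),\dots,(s_m,t_m)$. For $\mathcal A\ne\emptyset$ put $p(x)=\max_{L\in\mathcal A}\min_{i:\,s_i\in L}x_i$. Then $p(\eins_L(s_1),\dots,\eins_L(s_m))=1$ for $L\in\mathcal A$, while $p(\eins_{L'}(t_1),\dots,\eins_{L'}(t_m))=1$ if and only if $L'\in\mathcal A'$. Therefore $\tau(\mathcal A)-\tau(\mathcal A')\le\theta_p(s)-\theta_p(t)\le\omega_\theta(R)$.
\end{proof}

\begin{theorem}\label{minimax}
Let $\theta$ be an extremal coefficient function on an arbitrary set $T$.
\begin{enumerate}[a)]
\item For every relation $R$,
\[
\min\{\Omega_X(R):X\text{ a realization of }\theta\}=\omega_\theta(R).
\]
\item For all relations $R_1,R_2,\dots$ and numbers $a_1,a_2,\dots>0$ there is a realization $X$ of $\theta$ with
\[
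\Omega_X\Big(\sup_ka_k\eins_{R_k}\Big)\le\sum_ka_k\,\omega_\theta(R_k).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We start with b), for a finite or infinite sequence, and may assume that the sum is finite. For finite $M$ and $n$ let
\[
h_{M,n}(w)=\max_{k\le n}\,a_k\max\{w_s-w_t:(s,t)\in R_k\cap(M\times M)\}.
\]
These functions increase with $M$ and $n$. With the single window $M$, Lemma~\ref{hall} gives plans with $\cost_{R_k}(\gamma_k)\le\omega_\theta(R_k)$. So Lemma~\ref{chains} gives realizations $Y$ on $M$ with $\langle Y,h_{M,n}\rangle\le\sum_ka_k\omega_\theta(R_k)+\varepsilon$. By Lemma~\ref{compact}, one realization on $T$ satisfies all these bounds with $\varepsilon=0$. Monotone convergence in $n$ proves b).

Every lattice polynomial satisfies $p(x)-p(y)\le\max_i(x_i-y_i)_+$. By \eqref{thetap} this gives $\omega_\theta(R)\le\Omega_X(R)$ for every realization $X$. Part b) with a single relation shows that equality is attained.
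\end{proof}

\begin{remark}
The bound in b) cannot be improved. Let $\theta(M)=\#M$ on the integers, and let $R_k$ consist of the diagonal and the pair $(2k,2k+1)$. The only realization has independent components, and both sides equal $\sum_ka_k$.
\end{remark}

\section{Continuity}\label{cont}

\subsection{Sample-continuous realizations}

From now on $(T,\varrho)$ is a locally compact separable metric space. A field is \emph{sample-continuous} if some field with the same finite-dimensional distributions has continuous paths. For compact $K\subset T$ and $\delta>0$ we write $\omega_\theta(K,\delta)$ and $\Omega_X(K,\delta)$ for the moduli of the relation
\[
\{(s,t)\in K\times K:\varrho(s,t)\le\delta\}\cup\{(t,t):t\in T\}.
\]
So $\omega_\theta(K,\delta)$ is the largest change in a lattice coefficient when its arguments in $K$ are moved within $K$ by at most $\delta$ and all other arguments stay fixed.

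A non-negative process $W$ is a \emph{spectral process} of $X$ if its finite-dimensional laws generate those of $X$. Then $X$ has the law of
\begin{equation}\label{series}
t\mapsto\sup_iW^{(i)}_t/\Gamma_i,
\end{equation}
where the $\Gamma_i$ form a unit rate Poisson process on $(0,\infty)$ and the $W^{(i)}$ are copies of $W$, all independent. We use two classical results. A max-stable field on a countable set has a spectral process \cite{dehaan}. A sample-continuous max-stable field on a compact metric space has a continuous spectral process with $\EE\max W<\infty$ \cite{ghv}. The next lemma is a routine consequence.

\begin{lemma}\label{paths}
For a max-stable field $X$ on $T$ the following are equivalent:
\begin{enumerate}[(1)]
\item $X$ is sample-continuous.
\item $\Omega_X(K,\delta)\to0$ as $\delta\downarrow0$, for every compact $K$.
\item $X$ has a continuous spectral process $W$ with $\EE\max_KW<\infty$ for every compact $K$.
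\end{enumerate}
\end{lemma}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from \cite{ghv}, applied on $K$, and dominated convergence.

Assume (2). Let $W$ be a spectral process on a countable dense set $D$. The mean of the $\delta$-oscillation of $W$ on $D\cap K$ is at most $\Omega_X(K,\delta)$. So $W$ is almost surely uniformly continuous on $D\cap K$, and comparison with a finite $\delta$-net gives $\EE\sup_{D\cap K}W<\infty$. Applying this to compact sets whose interiors increase to $T$, we extend $W$ continuously to $T$ with integrable maxima on compact sets. For $x\in(0,\infty)^m$, both $\langle X,\max_iw_{t_i}/x_i\rangle$ and $\EE\max_iW_{t_i}/x_i$ are continuous in $t\in T^m$, the first by (2) and the second by dominated convergence. They agree on $D^m$, hence everywhere. This proves (3).

Under (3), for each compact $K$ and $\varepsilon>0$ only finitely many terms in \eqref{series} exceed $\varepsilon$ somewhere on $K$. So \eqref{series} is a locally uniform limit of continuous functions, which gives (1).
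\end{proof}

We can now complete Theorem~\ref{SS} to a characterization for continuous fields.

\begin{theorem}\label{main}
Let $T$ be a locally compact separable metric space. A function $\theta:\finite(T)\to\RR$ is the extremal coefficient function of a sample-continuous max-stable field if and only if
\begin{enumerate}[(i)]
\item $\theta(\emptyset)=0$,
\item $\theta(\{t\})=1$ for all $t\in T$,
\item $\theta$ is completely alternating,
\item $\lim_{\delta\downarrow0}\omega_\theta(K,\delta)=0$ for every compact $K\subset T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i)--(iii) are necessary by Theorem~\ref{SS}. Condition (iv) is necessary by Lemma~\ref{paths}, since $\omega_\theta(K,\delta)\le\Omega_X(K,\delta)$.

Conversely, assume (i)--(iv). Choose compact sets $K_k$ whose interiors increase to $T$, and $\delta_k>0$ with $\omega_\theta(K_k,\delta_k)\le4^{-k}$. Theorem~\ref{minimax}~b) with $a_k=2^k$ gives a realization $X$ with $\Omega_X(K_k,\delta_k)\le2^{-k}$ for all $k\geq1$. Every compact set lies in all but finitely many $K_k$. So $X$ is sample-continuous by Lemma~\ref{paths}.
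\end{proof}

\subsection{Consequences of the minimax theorem}

\paragraph{H\"older and Lipschitz continuity}
Let $T$ be compact with at least two points, and let $\alpha>0$. If $\Omega_X(\varrho^{-\alpha})<\infty$, then Lemma~\ref{paths} gives a continuous spectral process $W$, and
\[
\Omega_X(\varrho^{-\alpha})=\EE\sup_{s\ne t}\frac{|W_s-W_t|}{\varrho(s,t)^\alpha}.
\]
The paths of \eqref{series} are then $\alpha$-H\"older, because the H\"older constants of the $W^{(i)}/\Gamma_i$ have an almost surely finite supremum.

\begin{corollary}\label{hoelder}
Let $\delta_k=2^{-k}\diam T$. The minima below run over all realizations of $\theta$.
\begin{enumerate}[a)]
\item We have
\[
\sup_{\delta>0}\frac{\omega_\theta(T,\delta)}{\delta^\alpha}\le\min_X\Omega_X(\varrho^{-\alpha})\le2^\alpha\sum_{k\ge0}\frac{\omega_\theta(T,\delta_k)}{\delta_k^\alpha}.
\]
In particular, $\omega_\theta(T,\delta)=O(\delta^\alpha)$ is necessary for a realization with integrable spectral H\"older constant of exponent $\alpha$, and it is sufficient for every smaller exponent.
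\item If $T$ is a compact convex subset of a normed space, then
\[
\min_X\Omega_X(\varrho^{-1})=\sup_{\delta>0}\frac{\omega_\theta(T,\delta)}{\delta}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The minima are attained because $\Omega_X(c)$ is lower semicontinuous on the compact set of realizations.

a) The lower bound follows from $\omega_\theta(T,\delta)\le\Omega_X(T,\delta)\le\delta^\alpha\Omega_X(\varrho^{-\alpha})$. For the upper bound use Theorem~\ref{minimax}~b) and $\varrho^{-\alpha}\le\sup_k2^\alpha\delta_k^{-\alpha}\eins_{\{\varrho\le\delta_k\}}$.

b) Let the supremum $\lambda$ be finite. For $r>0$, Theorem~\ref{minimax}~a) gives a realization $X^r$ with $\Omega_{X^r}(T,r)\le\lambda r$. Let $M$ be finite with least distance $\varrho_M>0$ between distinct points. Divide the segment between any $s,t\in M$ into $\lceil\varrho(s,t)/r\rceil$ pieces of length at most $r$. This shows
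\[
\Big\langle X^r,\max_{s\ne t\in M}\frac{w_s-w_t}{\varrho(s,t)}\Big\rangle\le\Big(\frac1r+\frac1{\varrho_M}\Big)\lambda r.
\]
The right-hand side tends to $\lambda$ as $r\downarrow0$. Lemma~\ref{compact} gives a realization with $\Omega_X(\varrho^{-1})\le\lambda$.
\end{proof}

\begin{example}
The critical exponent in a) need not be attained. Let $T=\{0\}\cup\{2^{-k}:k\ge1\}$ and $m_k=c\,2^{-k\alpha}$ with $\sum_km_k=1$. Consider the max-linear field with spectral functions $m_k\eins_{\{2^{-k}\}}$ and $m_k\eins_{T\setminus\{2^{-k}\}}$, $k\ge1$. Distinct points at distance at most $\delta$ lie in $[0,2\delta]$. Hence $\omega_\theta(T,\delta)\le2\sum_{2^{-k}\le2\delta}m_k=O(\delta^\alpha)$.

Let $X$ be any realization of the same $\theta$, and let $M=\{0,2^{-1},\dots,2^{-n}\}$. By \eqref{levels}, for $t=2^{-k}\in M$,
\[
m_k\le\tau^M_{\{t\}}=\Big\langle X,\big(w_t-\max_{s\in M\setminus\{t\}}w_s\big)_+\Big\rangle.
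\]
For each $w$ at most one of these positive parts is non-zero, and it is at most $w_t-w_0$. So $\Omega_X(\varrho^{-\alpha})\ge\sum_{k\le n}2^{k\alpha}m_k=cn$ for all $n$. For $\alpha=1$ this also shows that convexity cannot be dropped in b).
\end{example}

\paragraph{Operation of Bernstein functions}
Let $g(x)=bx+\int_{(0,\infty)}(1-e^{-\lambda x})\,\sigma(\D\lambda)$ be a Bernstein function with $g(1)=1$. If $\theta$ is an extremal coefficient function, then so is $g\circ\theta$ \cite{ss12,ss15}. The operation respects the new condition (iv).

\begin{corollary}
We have $\omega_{g\circ\theta}(R)\le g(\omega_\theta(R))$ whenever $\omega_\theta(R)<\infty$. Hence $g\circ\theta$ has a sample-continuous realization if $\theta$ has one.
\end{corollary}

\begin{proof}
Fix $p$ and $s,t\in M^m$ with $(s_i,t_i)\in R$. Take the plan $\gamma$ of Lemma~\ref{hall}, and put $\beta(L')=\tau_{L'}-\sum_L\gamma(L,L')$ for $L'\ne\emptyset$. Consider independent Poisson processes of pairs $(L,L')$ with intensity $\lambda\gamma$ and of further sets $L'$ with intensity $\lambda\beta$. Let $\Xi$ be the union of all $L$, and $\Xi'$ the union of all $L'$. Each of them meets $A\subset M$ with probability $1-e^{-\lambda\theta(A)}$. Moreover, $R(\Xi)\subset\Xi'$ unless a pair with $L'=\emptyset$ occurs. So
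\[
(1-e^{-\lambda\theta})_p(s)-(1-e^{-\lambda\theta})_p(t)=\EE\big[p((\eins_\Xi(s_i))_i)-p((\eins_{\Xi'}(t_i))_i)\big]\le1-e^{-\lambda\omega_\theta(R)}.
\]
Since $\theta_p$ is linear in $\theta$, integration against $\sigma$ and addition of the linear term prove the bound.
\end{proof}

\section{Geometry of the level sets}\label{geom}

We equip the closed subsets of $T$ with the $\sigma$-algebra generated by the events $\{F\cap K\ne\emptyset\}$, $K$ compact. A measure $\nu$ on the non-empty closed sets \emph{represents} $\theta$ if it is finite on these events and
\[
\theta(M)=\nu(F\cap M\ne\emptyset),\qquad M\in\finite(T).
\]
Such measures arise from Choquet's theorem, and they underlie the sup-measures of \cite{ms}. By \eqref{moebius} we have $\tau^M_L=\nu(F\cap M=L)$. A closed set is \emph{regular} if it is the closure of its interior.

\begin{definition}[antichain]
A measurable family $\mathcal A$ of non-empty closed sets is an \emph{antichain} if there are no $F,G\in\mathcal A$, equal or not, with $F\subset\inn G$.
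\end{definition}

\begin{theorem}\label{antichain}
Let $\theta$ be an extremal coefficient function on $T$.
\begin{enumerate}[a)]
\item $\theta$ has a sample-continuous realization if and only if it is represented by a measure that vanishes on every antichain.
\item Such a measure is carried by the regular closed sets, and at most one measure carried by the regular closed sets represents $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $W$ be a continuous spectral process as in Lemma~\ref{paths}, and put
\begin{equation}\label{nuW}
\nu(\mathcal A):=\EE\Leb\{u>0:\{W\ge u\}\in\mathcal A\}.
\end{equation}
Then $\nu(F\cap K\ne\emptyset)=\EE\max_KW$, so $\nu$ represents $\theta$. For $u<v$ we have $\{W\ge v\}\subset\inn\{W\ge u\}$. Hence an antichain contains $\{W\ge u\}$ for at most one $u$, and it is a $\nu$-null set.

Conversely, let $\nu$ represent $\theta$, and suppose that (iv) fails for a compact set $K$. We construct an antichain of positive measure. There are $\varepsilon>0$, lattice polynomials $p_n$ and tuples $s^n,t^n$ with $\theta_{p_n}(s^n)-\theta_{p_n}(t^n)\ge\varepsilon$. Here, for each $i$, either $s^n_i=t^n_i$, or both points lie in $K$ at distance at most $1/n$. Put
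\[
f_n(F)=p_n((\eins_F(s^n_i))_i),\qquad g_n(F)=p_n((\eins_F(t^n_i))_i).
\]
These functions agree outside $\mathcal K=\{F:F\cap K\ne\emptyset\}$, so $\int_{\mathcal K}(f_n-g_n)\,\D\nu\ge\varepsilon$. If $F\subset\inn G$, then the compact set $F\cap K$ has positive distance from $T\setminus G$. Therefore
\begin{equation}\label{fg}
F\subset\inn G\quad\Longrightarrow\quad f_n(F)\le g_n(G)\text{ for all large }n.
\end{equation}

Since $\nu(\mathcal K)<\infty$, the pairs $(f_n,g_n)$ are bounded in $L^2(\mathcal K,\nu)^2$ and have a weakly convergent subsequence. By Mazur's lemma, suitable convex combinations of $\{(f_j,g_j):j\ge n\}$ converge in norm to a pair $(f,g)$. Along a subsequence they converge pointwise on a set $\mathcal K_0\subset\mathcal K$ of full measure. Then $\int_{\mathcal K_0}(f-g)\,\D\nu\ge\varepsilon$. So for some rational $q$ the family
\[
\mathcal A=\{F\in\mathcal K_0:g(F)<q<f(F)\}
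\]
has positive measure. If $F,G\in\mathcal A$ and $F\subset\inn G$, then \eqref{fg} gives $q<f(F)\le g(G)<q$, which is absurd. So $\mathcal A$ is an antichain. Thus a measure vanishing on antichains forces (iv), and Theorem~\ref{main} applies.

b) For open $U$, the closed sets that meet $U$ and whose interior misses $U$ form an antichain. As $U$ runs through a countable base, these antichains cover all non-regular sets. This proves the first claim. For the second, let $D$ be countable and dense. A regular closed set $F$ is the closure of $F\cap D$. The distribution of $F\cap D$ under $\nu$ is determined by the numbers $\tau^M_L$ with $M\subset D$.
\end{proof}

To decide whether a continuous realization exists, it is therefore enough to inspect any one representation by regular closed sets.

\begin{example}[random balls]
On $\RR^d$ let $\theta(M)=\EE\Leb(M+B_\zeta)/\EE\Leb(B_\zeta)$, where $B_\zeta$ is the centred closed ball with random radius $\zeta>0$ and $\EE\zeta^d<\infty$. This $\theta$ is represented by a measure on balls. Balls of a common radius form an antichain, and every antichain contains at most one ball with a given centre. So $\theta$ has a sample-continuous realization if and only if the law of $\zeta$ has no atoms. Sufficiency also follows from the radial storms of \cite{sbs}.

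For $d=1$ and $\zeta=1/2$, moving any number of points within an interval $K$ by at most $\delta$ changes $\theta$ by at most $2\delta(\diam K+1)$. Yet no realization is sample-continuous. So in (iv) it is not enough to use maxima in place of all lattice polynomials.
\end{example}

\begin{example}[the problem is not local]
Let $T=[0,1]\cup\{2,3,\dots\}$, and let $\xi$ be uniform on $(0,1)$ with binary digits $\xi_1,\xi_2,\dots$. Let $\nu$ be the sum of the laws of the regular closed sets
\[
F_\xi=[0,\xi]\cup\{2n+\xi_n:n\ge1\},\qquad G_\xi=[\xi,1]\cup\{2n+1-\xi_n:n\ge1\}.
\]
It represents an extremal coefficient function $\theta$. The sets $F_\xi$ form an antichain, so $\theta$ has no sample-continuous realization on $T$. On $[0,1]\cup\{2,\dots,2n+1\}$, however, an antichain contains at most $2^n$ traces of each of the two types. So $\theta$ has a sample-continuous realization on every compact subset. The fixed arguments outside $K$ are therefore needed in (iv).
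\end{example}

\section{The stationary case}\label{stationary}

Let $T=\RR^d$, and let $\theta$ be a translation invariant extremal coefficient function. Its Tawn--Molchanov process is stationary \cite{ss12}. For continuous paths the situation is different, since the oscillation has to be controlled in all parts of space at once.

Consider the cells $C_z=z+[0,1)^d$, $z\in\ZZ^d$. For finite $M\ne\emptyset$ we use the non-empty sets $M\cap C_z$ as windows and denote their number by $N(M)$. We write $N_\delta$ for $N_R$ with $R=\{(s,t):|s-t|\le\delta\}$. So $N_\delta(L,L')$ counts the cells in which some point of $L$ is within distance $\delta$ of $M\setminus L'$. The stationary counterpart of $\omega_\theta$ is
\[
\omega^*_\theta(\delta):=\sup\ \frac1{N(M)}\sum_{\emptyset\ne L\subset M}\tau^M_L\big(\varphi(L)-\psi(L)\big).
\]
The supremum runs over all finite $M\ne\emptyset$ and all real functions $\varphi,\psi$ on the subsets of $M$ with $\varphi(\emptyset)=\psi(\emptyset)=0$ and
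\[
\varphi(L)-\psi(L')\le N_\delta(L,L')\qquad\text{for all admissible }(L,L').
\]
Like $\omega_\theta$, this is a supremum of explicit linear combinations of extremal coefficients.

\begin{theorem}\label{stat}
For a translation invariant extremal coefficient function $\theta$ on $\RR^d$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\theta$ has a stationary sample-continuous realization.
\item $\theta$ is represented by a measure $\nu$ on the regular closed sets with the following property. For every $h\in(0,1)$ there is a translation invariant measure $\pi$ on pairs $(F,G)$ of closed sets with $G\ne\emptyset$ and $F\subset\inn G$, such that $G$ has distribution $\nu$, and $F$ has distribution $(1-h)\nu$ on $\{F\ne\emptyset\}$.
\item $\lim_{\delta\downarrow0}\omega^*_\theta(\delta)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $W$ be a continuous spectral process of a stationary realization $X$, and define $\nu$ by \eqref{nuW}. By Theorem~\ref{antichain} it is carried by the regular closed sets. Let $\Lambda$ be the image of $\PP\otimes\D u$ under $(W,u)\mapsto W/u$, restricted to the non-zero continuous functions. This exponent measure is determined by the values
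\[
\Lambda(f_t>x_t\text{ for some }t\in M)=-\log\PP(X_t\le x_t,\ t\in M).
\]
Hence it is translation invariant. Let $\pi$ be its image under $f\mapsto(\{f\ge(1-h)^{-1}\},\{f\ge1\})$, restricted to $G\ne\emptyset$.

(2)$\Rightarrow$(3). Let $M,\varphi,\psi$ be as in the definition of $\omega_\theta^*(\delta)$, and put $C=[0,1]^d$. The pairs $(F\cap M,G\cap M)$ and $(F\cap M,\emptyset)$ are admissible. By translation invariance,
\begin{align*}
\sum_L\tau^M_L(\varphi(L)-\psi(L))&=\int\big(\varphi(F\cap M)-\psi(G\cap M)\big)\,\D\pi+h\int\varphi(F\cap M)\,\D\nu\\
&\le N(M)\Big[\pi\big(\dist(F\cap C,\RR^d\setminus G)\le\delta\big)+h\,\nu(F\cap C\ne\emptyset)\Big].
\end{align*}
The events in the first term have finite measure. They decrease to a null set as $\delta\downarrow0$, because $F\subset\inn G$. So $\limsup_{\delta\downarrow0}\omega^*_\theta(\delta)\le h\,\nu(F\cap C\ne\emptyset)$ for every $h$.

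(3)$\Rightarrow$(1). Choose $\delta_k\downarrow0$ with $\omega^*_\theta(\delta_k)\le4^{-k}$, and let $R_k=\{(s,t):|s-t|\le\delta_k\}$. We write $\osc^M_{k,z}$ for $\osc_{R_k,z}$ on the set $M$, with value $0$ if $M\cap C_z=\emptyset$.

\emph{1st step: a bound on average.} Minimizing $\cost_{R_k}$ over all plans on $M$ is a feasible linear program. Its dual has a free variable $\varphi(L)$ for each equality constraint and a variable $\psi(L')\ge0$ for each inequality constraint. It asks to maximize $\sum_L\tau^M_L(\varphi(L)-\psi(L))$ under the conditions in the definition of $\omega^*_\theta(\delta_k)$. (There, $\psi\ge0$ is the case $L=\emptyset$.) Hence there are plans of cost at most $4^{-k}N(M)$. For each $n$, Lemma~\ref{chains} with $a_k=2^k$ and $\varepsilon=N(M)$ gives a measure $\mu$ that generates a realization on $M$ and satisfies
\[
\sum_z\int\osc^M_{k,z}\,\D\mu\le2^{1-k}N(M),\qquad k\le n.
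\]

\emph{2nd step: a bound in every cell.} Given a finite set $A\ne\emptyset$, apply this to $M=A+B$, where $B=\{1,\dots,m\}^d$ and $m$ is so large that $N(M)\le2m^d$. Let $\bar\mu$ be the average over $y\in B$ of the images of $\mu$ under $w\mapsto(w_{t+y})_{t\in A}$. As $\theta$ is invariant, $\bar\mu$ generates a realization of $\theta$ on $A$. For all $z\in\ZZ^d$ and $k\le n$,
\[
\int\osc^A_{k,z}\,\D\bar\mu\le m^{-d}\sum_{y\in B}\int\osc^M_{k,z+y}\,\D\mu\le2^{2-k}.
\]
By Lemma~\ref{compact}, one realization $X$ on $\RR^d$ satisfies these bounds for all $A$, $k$ and $z$. A translate of $[0,1]^d$ meets $2^d$ cells, so
\begin{equation}\label{uniform}
\Omega_X(x+[0,1]^d,\delta_k)\le2^{d+2-k}\qquad\text{for all }x\in\RR^d,\ k\ge1.
\end{equation}

\emph{3rd step: stationarity.} The realizations satisfying \eqref{uniform} form a non-empty compact convex set. The translations act on it as commuting continuous affine maps. By the Markov--Kakutani theorem they have a common fixed point, which is a stationary realization $X$. For compact $K$ there are finitely many unit cubes such that any two points of $K$ at distance at most $1/2$ lie in one of them. So \eqref{uniform} gives $\Omega_X(K,\delta_k)\to0$, and $X$ is sample-continuous by Lemma~\ref{paths}.
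\end{proof}

Under short-range dependence, stationarity imposes no further restriction.

\begin{proposition}\label{m3}
Let $\theta$ be translation invariant with $\int\chi(0,t)\,\D t<\infty$. If $\theta$ satisfies (i)--(iv), then it has a stationary sample-continuous realization, which can be taken to be a mixed moving maxima field.
\end{proposition}

\begin{proof}
Let $W$ be a continuous spectral process of some realization, and define $\nu$ by \eqref{nuW}. By the uniqueness in Theorem~\ref{antichain}~b), $\nu$ is translation invariant. We have $\int\eins_F(0)\Leb(F)\,\D\nu=\int\chi(0,t)\,\D t<\infty$. A non-empty regular closed set has positive volume and contains a rational point. Hence $0<\Leb(F)<\infty$ for $\nu$-almost all $F$.

Put $g(F)=\eins_F(0)/\Leb(F)$, so that $\int g(F-x)\,\D x=1$. Define
\[
V_t:=\int_0^{W_t}g(\{W\ge u\})\,\D u.
\]
For compact $A\neq\emptyset$ we have $\EE\sup_AV=\int\eins_{F\cap A\ne\emptyset}\,g(F)\,\D\nu$. By invariance of $\nu$,
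\[
\int\EE\sup_{t\in A}V_{t-x}\,\D x=\iint\eins_{F\cap A\ne\emptyset}\,g(F-x)\,\D x\,\D\nu=\nu(F\cap A\ne\emptyset)<\infty.
\]
In particular $V$ is almost surely locally bounded, and hence continuous. Let $(\Gamma_i,x_i)$ be a unit rate Poisson process on $(0,\infty)\times\RR^d$, marked by independent copies $V^{(i)}$ of $V$. Then $X_t=\sup_iV^{(i)}_{t-x_i}/\Gamma_i$ is stationary and max-stable. By the last display it realizes $\theta$, and only finitely many terms exceed a given $\varepsilon>0$ on a given compact set. So it is continuous.
\end{proof}

In contrast, the normalized capacity functional of a non-trivial ergodic random regular closed set never has such a realization.

\begin{proposition}\label{ergodic}
Let $\theta$ be represented by a finite measure $\nu$ on the regular closed sets that is invariant and ergodic under translations. If $\nu$ is not concentrated on $F=\RR^d$, then $\theta$ has no stationary sample-continuous realization.
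\end{proposition}

\begin{proof}
Suppose that it has one. The measure in Theorem~\ref{stat}~(2) is $\nu$, by uniqueness. Take $\pi$ for $h=1/2$, and let $\pi'$ be its restriction to $\{F\ne\emptyset\}$. Under $\pi'$, the set $F$ has distribution $\nu/2$. The distribution of $G$ under $\pi'$ is invariant, is dominated by $\nu$, and has half its mass. By ergodicity it is also $\nu/2$.

Since $F\subset G$, it follows that $\pi'(t\in G\setminus F)=0$ for every $t$. So $\pi'$-almost everywhere the open set $\inn G\setminus F$ contains no rational point and is empty. Then $F=\inn G$ is open, closed and non-empty, so $F=\RR^d$. This is a contradiction.
\end{proof}

\begin{example}\label{gauss}
Let $Z$ be a continuous stationary centred Gaussian field with covariance $e^{-|t|^2}$, and let
\[
\theta(M)=2\,\PP\Big(\max_{t\in M}Z_t\ge0\Big).
\]
This is the extremal coefficient function of the extremal binary Gaussian process of \cite{sbs}. The field $Y_t=e^{|t|^2}Z_t-Z_0$ is independent of $Z_0$. With the standard normal distribution function $\Phi$, put $W_t=2\Phi(Y_t)$ and $U=2\Phi(-Z_0)$. Then $U$ is uniform on $(0,2)$ and independent of $W$, and $\{W\ge U\}=\{Z\ge0\}$.

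So $W$ is a bounded continuous spectral process of a realization of $\theta$, and the measure \eqref{nuW} is twice the law of $\{Z\ge0\}$. It is ergodic because $Z$ is. Thus $\theta$ has a stationary realization and a sample-continuous realization. By Proposition~\ref{ergodic}, no realization has both properties.
\end{example}

\begin{remark}
Theorem~\ref{minimax}~a) gives an optimal realization for each pair $(K,\delta)$. In Example~\ref{gauss}, no single realization is optimal for all pairs, even up to a constant factor. Indeed, $\omega_\theta(x+[0,1]^d,\delta)$ does not depend on $x$ and tends to $0$ with $\delta$. Such a realization would therefore satisfy \eqref{uniform} for suitable $\delta_k$. The 3rd step above would then produce a stationary sample-continuous realization.
\end{remark}

\begin{remark}
Our criteria use the extremal coefficients of all orders. We do not have an explicit criterion, in terms of $\chi$ alone, for the existence of a sample-continuous field with a given extremal correlation function.
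\end{remark}

\end{document}
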